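\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{sectsty}
\usepackage{hyperref}
\hypersetup{hidelinks}
\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcounter{egapar}[section]
\renewcommand{\theegapar}{\thesection.\arabic{egapar}}
\newcommand{\egapar}{\par\vspace{0.5\baselineskip}\noindent\refstepcounter{egapar}\textbf{\theegapar.} \ignorespaces}

\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\LSym}{\operatorname{LSym}}
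\newcommand{\RHom}{R\!\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\dq}{/^{\mathbf{L}}}

\title{\large \bf Necessary and sufficient conditions for Grothendieck duality in rigid-analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine exactly when Grothendieck duality holds for Ind-Banach quasi-coherent sheaves: an arbitrary morphism of derived rigid spaces is suave if and only if it has no boundary and has finite Tor-dimension. The dualizing object is invertible precisely when the fibres are Gorenstein, and for quasi-smooth morphisms it is the shifted determinant of the cotangent complex. We also determine the $!$-able morphisms and, for separated morphisms, the suave objects.
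\end{abstract}
\tableofcontents

\section{Introduction}
\egapar In algebraic geometry the range of Grothendieck duality is well understood. For a proper morphism $f$ of Noetherian schemes, let $f^!$ be the right adjoint of the derived pushforward. The canonical morphism
\begin{equation}\label{eq:duality}
f^*(-)\otimes f^!1 \to f^!(-)
\end{equation}
is an equivalence exactly when $f$ has finite Tor-dimension \cite{LN}. For a local complete intersection, $f^!1$ is a shift of the determinant of the cotangent complex \cite{Har,Sch}. In rigid geometry, Serre duality for coherent sheaves goes back to Chiarellotto, van der Put and Beyer \cite{Chi,vdP,Bey}. A statement like \eqref{eq:duality} requires quasi-coherent sheaves, which became available much later.

\egapar Fix a complete, non-trivially valued non-Archimedean field $K$, of any characteristic. Building on Ben-Bassat--Kelly--Kremnizer \cite{BKK}, Soor \cite{So24,So25} constructed a six-functor formalism $\QCoh$ on derived rigid spaces over $K$, with
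\[
\QCoh(\Spec A)=\operatorname{Mod}_A\mathscr{V},\qquad \mathscr{V}=D(\operatorname{IndBan}_K).
\]
Let $E$ be the class of morphisms for which $f_!$ and $f^!$ are defined. Following \cite{HM}, the morphisms in $E$ which satisfy duality are called \emph{suave}. Over an affinoid base, being suave is the same as \eqref{eq:duality} being an equivalence (Proposition \ref{prop:linear}). Our starting point is the following result.

\begin{thm}[{Soor \cite[Theorem 1.2 and \S9]{So26}}]\label{thm:soor}
Let $f:X\to Y$ be a morphism of derived rigid spaces.
\begin{enumerate}[(i)]
\item Taut morphisms lie in $E$.
\item For $f$ quasi-compact and quasi-separated (qcqs), $f_!\simeq f_*$.
\item Quasi-smooth Zariski-closed immersions are suave.
\item Partially proper \'etale morphisms are suave, with $f^!\simeq f^*$.
\item Kiehl partially-proper morphisms which are smooth of dimension $d$ are suave, with $f^!1\simeq\det(\LL_{X/Y})[d]$.
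\end{enumerate}
\end{thm}

\egapar We replace these sufficient conditions for $!$-ability and for duality by necessary and sufficient ones.

\begin{thm}\label{thm:main}
Let $f:X\to Y$ be an arbitrary morphism of derived rigid spaces.
\begin{enumerate}[(i)]
\item $f$ lies in $E$ if and only if it is \emph{locally taut}. A quasi-separated morphism lies in $E$ if and only if it is taut.
\item $f$ is suave if and only if it is \emph{without boundary} and of \emph{finite Tor-dimension}. In particular, a quasi-separated morphism is suave if and only if it is partially proper and of finite Tor-dimension.
\item If $f$ is suave then $f^!1$ is \emph{$f$-perfect}. It is invertible if and only if the fibres of $f$ are \emph{Gorenstein}.
\item If $f$ is without boundary and \emph{quasi-smooth of virtual dimension $d$}, then $f$ is suave and there is a canonical equivalence $f^!\simeq f^*\otimes\det(\LL_{X/Y})[d]$.
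\item If $f$ is separated and taut, then $M\in\QCoh(X)$ is \emph{$f$-suave} if and only if it is $f$-perfect and its support is partially proper over $Y$.
\end{enumerate}
\end{thm}

\egapar Here is the meaning of the terms.

In (i), a space is \emph{taut} if it is quasi-separated and its quasi-compact opens have quasi-compact closures. A \emph{local isomorphism} is a morphism which is an open immersion locally on the source. A \emph{chart} of $X$ is a partially proper local isomorphism $V\to X$ with $V$ taut. We call $f$ \emph{locally taut} if the preimage of every affinoid open of $Y$ is covered by charts.

In (ii), $f$ is \emph{without boundary} if the underlying morphism of adic spaces satisfies the valuative criterion: for every complete extension $L/K$ and valuation ring $K^\circ\subseteq L^+\subseteq L^\circ$ of $L$, each morphism $\Spa(L,L^\circ)\to X$ lying over a given morphism $\Spa(L,L^+)\to Y$ extends uniquely to a $Y$-morphism $\Spa(L,L^+)\to X$.

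In (ii), (iii) and (v), let $\Coh^-(X)$ consist of the objects which are locally bounded above with coherent cohomology. We call $M\in\Coh^-(X)$ \emph{$f$-perfect} if $M(U)$ has finite Tor-dimension over $\OO(Y_0)$ for all affinoid opens $U\subseteq X$, $Y_0\subseteq Y$ with $f(U)\subseteq Y_0$. We say that $f$ has \emph{finite Tor-dimension} if $1_X$ is $f$-perfect. Suave objects are recalled in Paragraph \ref{par:kernels}.

In (iii), the fibres are the derived fibres over classical points of $Y$. Such a fibre is \emph{Gorenstein} if $\RHom_B(\kappa(x),B)$ is one-dimensional over $\kappa(x)$ for each of its classical points $x$, where $B$ is the ring of functions on an affinoid neighbourhood of $x$ in the fibre.

In (iv), \emph{quasi-smooth of virtual dimension $d$} means that $\LL_{X/Y}$ is perfect, of Tor-amplitude $[-1,0]$ and rank $d\in\mathbf{Z}$.

\egapar Some examples show the scope of the theorem. Duality holds for every flat partially proper morphism of classical rigid spaces. In particular it holds for every partially proper classical rigid space over $K$, however singular. It also holds for the analytic line with a doubled origin, which is not quasi-separated. It fails for the closed unit disc, and for the qcqs smooth curve $X$ obtained by gluing two projective lines along the closed unit disc. On this curve, the pushforward of the structure sheaf of one projective line is suave but not coherent, so separatedness cannot be omitted from (v). Finally, infinitely many closed discs glued along $\{|T|=1\}$ form a smooth quasi-separated curve whose structure morphism is not in $E$.

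\egapar Let us separate what is new from what is borrowed. The passage from Kiehl's to Huber's partial properness is a theorem of Temkin \cite{Tem}. Given Temkin's theorem and Theorem \ref{thm:soor}, the sufficiency in (ii) for quasi-separated morphisms is the familiar argument by local embeddings, carried out for schemes in \cite{Sch}. To our knowledge the necessity statements in (i), (ii) and (v) are new, as is the treatment of morphisms which are not quasi-separated. A result of a similar kind is Montagnani's characterization of smoothness through nuclear sheaves \cite{Mon}. In the solid formalism all smooth morphisms of rigid spaces satisfy duality \cite[\S7]{RC}. That formalism attaches different categories to affinoids, and (ii) shows that the two theories really differ in the presence of a boundary.

The deformation to the normal cone in (iv) follows \cite{GR,CS,So26}. For schemes the formula is in \cite{Sch}, and a version for derived Artin stacks is announced in the introduction of \cite{HKR}. Our proof deforms the diagonal, which is no longer quasi-smooth, and so avoids analytic stacks.

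\egapar The paper is organized as follows. In \S\ref{sec:suave} we collect facts about suave objects and perfect complexes, and in \S\ref{sec:points} facts about closures of points.

In \S\ref{sec:taut} we prove (v), and (ii) for taut morphisms. The difficulty is that the closure of a point need not lie in any affinoid, so that there is no local embedding to work with. We get around this by a base change which makes the residue field of the point equal to that of its image. Localizing on the base then isolates a single valuation.

In \S\ref{sec:shriek} we prove (i) by testing $!$-descent on stalks at points of higher rank. In \S\ref{sec:duality} we deduce (ii) and (iii), and in \S\ref{sec:det} we prove (iv).

\section{Suave objects and perfect complexes}\label{sec:suave}
\egapar All functors are derived and indexing is cohomological. On $\QCoh$, the symbol $\otimes$ denotes the completed tensor product. We write $\Af^n_Y$ and $\DD^n_Y$ for analytic affine space and the closed unit polydisc over $Y$, and $\varpi$ for a pseudo-uniformizer of $K$.

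The topological space of a derived rigid space is that of the adic space attached to its classical truncation \cite[\S5]{So26}. An open subspace $U$ with affinoid truncation is affinoid. Indeed, Kiehl's theorem and the \v{C}ech spectral sequence of a finite rational cover show that $\OO(U)$ is a derived affinoid algebra, and that $U\to\Spec\OO(U)$ is an isomorphism on truncations and on the cohomology sheaves of $\OO$.

Partially proper and qcqs morphisms are taut. Tautness is stable under composition and base change and is local on the target, and a morphism to an affinoid is taut if and only if its source is \cite[\S5.1]{Hub}.

\egapar\label{par:covers} We use the following properties of $E$; see \cite[\S9]{So26} and \cite[Theorem 3.4.11]{HM}. It is stable under composition and base change, and $g\in E$ whenever $f,fg\in E$. Membership of $E$ is local for the analytic topology on the target and for universal $!$-covers on the source. Finally $E$ is \emph{tame}: if $X\to Y$ lies in $E$ and $Y$ is affinoid, then $X$ has a universal $!$-cover by affinoids.

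Universal $!$-covers are stable under base change, composition and enlargement of the generated sieve. For such a cover $\{X_i\to X\}$, the category $\QCoh(X)$ is the colimit in $\operatorname{Pr}^L$ of the categories on the \v{C}ech nerve, along $!$-pushforwards. Write $[T]:=h_!h^!1_X$ for $h:T\to X$ in $E$. Then
\begin{equation}\label{eq:cech}
1_X\simeq\colim_{[n]\in\Delta^{\mathrm{op}}}\ \bigoplus_{i_0,\dots,i_n}[X_{i_0}\times_X\dots\times_XX_{i_n}].
\end{equation}
Jointly surjective families of partially proper local isomorphisms, and finite covers by quasi-compact open immersions, are universal $!$-covers \cite[\S4.7]{HM}. So is the family of all quasi-compact opens $w:W\to X$ of a taut space, and in that case $N\simeq\colim_Ww_*w^!N$ for every $N$ \cite[\S9]{So26}.

\egapar\label{par:kernels} We recall some material from \cite[\S\S4.1--4.5]{HM}. The $2$-category of kernels over $Y$ has as objects the morphisms $X\to Y$ in $E$, and $\operatorname{Hom}(X,X')=\QCoh(X'\times_YX)$. An object $M\in\QCoh(X)$ is \emph{$f$-suave}, or \emph{suave over $Y$}, if it is a left adjoint when viewed as a $1$-morphism $X\to Y$. In that case
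\begin{equation}\label{eq:adjoint}
f_!(M\otimes-)\ \dashv\ \iHom(M,f^!1)\otimes f^*(-).
\end{equation}
The morphism $f$ is \emph{suave} (resp.\ \emph{prim}) if $1_X$ is a left (resp.\ right) adjoint.

Suave objects form a thick subcategory. They are stable under base change, under pullback along suave morphisms and under tensoring with dualizable objects. Suaveness is local on $Y$, and the objects which are suave for the identity are the dualizable ones. For suave $f$, the object $f^!1$ commutes with base change. Every qcqs morphism is prim. Between affinoids this holds because kernels are bimodules, and the general case follows by prim descent \cite[Corollary 4.7.5]{HM} along finite affinoid covers.

\begin{lem}\label{lem:reflect}
Let $X\to Y$ lie in $E$.
\begin{enumerate}[(i)]
\item Let $\{g_i:V_i\to X\}$ be a jointly surjective family of partially proper local isomorphisms. Then $M\in\QCoh(X)$ is suave over $Y$ if and only if every $g_i^*M$ is.
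\item Let $g:X'\to X$ be a Zariski-closed immersion followed by a quasi-compact open immersion. Then $M\in\QCoh(X')$ is suave over $Y$ if and only if $g_*M$ is.
\end{enumerate}
\end{lem}
\begin{proof}
For a kernel $M$ with target $Y$, let $[M,-]$ be right adjoint to $M\circ-$. Then $M$ is a left adjoint if and only if
\[
\theta_{M,N}:[M,\operatorname{id}_Y]\circ N\to[M,N]
\]
is invertible for every kernel $N$ with target $Y$. If $G$ has a right adjoint $G^R$, then $[M\circ G,N]=G^R\circ[M,N]$ and $\theta_{M\circ G,N}=G^R\circ\theta_{M,N}$. So let $G_i$ be left adjoints such that the functors $G_i^R\circ-$ are jointly conservative. Then $M$ is a left adjoint if and only if all the $M\circ G_i$ are.

For (i) take $G_i=g_{i,!}$. By Theorem \ref{thm:soor}(iv), $G_i^R\circ-$ is pullback along a base change of $g_i$, and these are jointly conservative. For (ii) take $G=g^*$, which is a left adjoint as $g$ is prim. Here $G^R\circ-$ is pushforward along a base change of $g$. This is conservative, being locally a restriction of scalars followed by a fully faithful functor.
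\end{proof}

\egapar The Banach spaces $c_0(S)$ are compact projective generators of $\mathscr{V}^{\leqslant0}$. For $V\in\mathscr{V}$ let $V^\delta=\RHom(K,V)$ be the underlying complex. If $A$ is a derived affinoid algebra then $A^\delta$ is a Noetherian animated ring. Flatness, Tor-dimension and fibres always refer to underlying modules over $A^\delta$. Resolving by finite free modules, one sees that $M\mapsto M^\delta$ identifies $\Coh^-(\Spec A)$ with the almost perfect $A^\delta$-modules, compatibly with base change. Membership of $\Coh^-$ is local \cite[\S7]{So26}.

The next lemma is the Fredholm property. The argument is adapted from the condensed setting \cite{And}, \cite[Lecture IX]{CS}.

\begin{lem}\label{lem:fredholm}
Every dualizable module $M$ over a derived affinoid algebra $A$ is perfect.
\end{lem}
\begin{proof}
As the unit is compact, so is $M$. It is therefore bounded above, and we may assume that it is connective. By compactness there is a morphism $p:F=A\otimes c_0(S)\to M$ which is surjective on $H^0$. The object $F^\lor=\iHom_A(F,A)$ is connective, so
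\[
F\otimes_AF^\lor\to M\otimes_AF^\lor\simeq\iHom_A(F,M)
\]
is surjective on $H^0$. Hence $p\simeq p\kappa$, where the endomorphism $\kappa$ of $F$ comes from an element of $H^0(F\otimes_AF^\lor)=c_0(S,\ell^\infty(S,H^0A))$. Truncating this element to a finite subset $S_0\subseteq S$, we write $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ factors through $A^{\oplus S_0}$ and $H^0(\kappa_1)$ has operator norm less than $1$. Then $p\kappa_0\simeq p(1-\kappa_1)$ is surjective on $H^0$. So the cofibre of $A^{\oplus S_0}\to M$ is dualizable and lies in degrees $\leqslant-1$.

Iterating, we find for each $n$ a morphism $P\to M$ from a perfect module with cofibre in degrees $\leqslant-n$. Now $M$ is a retract of a finite complex of modules $A\otimes c_0(S)$. For large $n$ the morphism from $M$ to the cofibre therefore vanishes, and $M$ is a retract of $P$.
\end{proof}

\begin{cor}\label{cor:affinespace}
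Let $O\subseteq\Af^n_Y$ be a partially proper open subspace. An object of $\QCoh(O)$ is suave over $Y$ if and only if it is perfect.
\end{cor}
\begin{proof}
By Theorem \ref{thm:soor}, both $O\to Y$ and its diagonal $\Delta$ are suave. So perfect objects are suave. If $M$ is suave then $p_2^*M$ is suave for $p_1:O\times_YO\to O$. Hence $M=\Delta^*p_2^*M$ is suave for the identity, and Lemma \ref{lem:fredholm} applies.
\end{proof}

\begin{lem}\label{lem:tor}
Let $A$ be a derived affinoid algebra and $C=A\langle T_1,\dots,T_n\rangle$.
\begin{enumerate}[(i)]
\item Compact objects of $\operatorname{Mod}_A\mathscr{V}$ have finite Tor-dimension.
\item $M\in\Coh^-(\Spec C)$ has finite Tor-dimension over $A$ if and only if it is perfect over $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): On finitely generated $H^0A$-modules the functor $N\mapsto c_0(S,N)$ is exact, because morphisms of such modules are strict. It is thus the tensor product with a flat module. Since $H^i(A\otimes c_0(S))=c_0(S,H^iA)$, the module $A\otimes c_0(S)$ is flat over $A$. These modules generate the compact objects as a thick subcategory.

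(ii): In particular $C$ is flat over $A$, which gives one direction. Conversely, let $\kappa'$ be the residue field at a maximal ideal of $H^0C$, and $\kappa$ the residue field of its image in $\Spec H^0A$. The fibre of $M$ at $\kappa'$ is $(M\otimes_A\kappa)\otimes_{\kappa\langle T\rangle}\kappa'$. As $\kappa\langle T\rangle$ has global dimension $n$, these fibres are uniformly bounded below. An almost perfect module over a Noetherian animated ring with this property has finite Tor-amplitude, by the local criterion for flatness. It is therefore perfect.
\end{proof}

\egapar\label{par:presentation} Let $U\to Y$ be a morphism of affinoids. A \emph{presentation} is a $Y$-morphism $\iota:U\to\Af^n_Y$ which factors through a Zariski-closed immersion into $\DD^n_Y$. One is obtained by lifting affinoid generators of $H^0\OO(U)$. By Lemma \ref{lem:tor}(ii), $M\in\Coh^-(U)$ has finite Tor-dimension over $Y$ if and only if $\iota_*M$ is perfect on $\DD^n_Y$. This condition is stable under base change. Inclusions of affinoid opens are flat, so $f$-perfectness can be checked on a cover of the source and target.

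For $M\in\Coh^-(X)$, let $\Supp M$ be the set of points where the fibre of $M$ over the completed residue field is nonzero. It commutes with pullback and, by Nakayama's lemma, with pushforward along Zariski-closed immersions. If $M$ is $f$-perfect then $\Supp M$ is Zariski-closed and $M$ vanishes on its complement, since this holds for perfect complexes.

\section{Closures of maximal points}\label{sec:points}
\egapar\label{par:valuations} We call $\xi$ a \emph{specialization} of $x$, and $x$ a \emph{generalization} of $\xi$, if $\xi\in\cl{x}$. The generalizations of $\xi$ form a chain $G(\xi)$, and a morphism $f$ maps $G(\xi)$ onto $G(f(\xi))$ \cite[Lemma 1.1.10]{Hub}. The most generic member of $G(\xi)$ has rank one; such points are called \emph{maximal}. An open subspace is partially proper if and only if it is stable under specialization.

Let $x$ be maximal, with completed residue field $L=\mathscr{H}(x)$. Each $\xi\in\cl{x}$ has the same completed residue field and determines a valuation ring $K^\circ\subseteq L^+_\xi\subseteq L^\circ$. Such rings form the Zariski--Riemann space of the residue extension $\tilde L/\tilde K$. Let $U=\Spec B$ be an affinoid open containing $x$. Then $\xi\mapsto L^+_\xi$ maps $\cl{x}\cap U$ homeomorphically onto the quasi-compact open set of rings containing the image of $(H^0B)^\circ$, or equivalently the images of a system of affinoid generators. As $\operatorname{trdeg}(\tilde L/\tilde K)\leqslant\dim U$, chains of such rings, and chains in $\cl{x}$, have length at most $\dim U$. In particular a non-maximal point $\xi$ has an \emph{immediate generalization} $\xi^-$.

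\begin{defn}
Let $f:X\to Y=\Spec A$ be a morphism and $x\in X$ a maximal point. Let $\Val_Y(x)$ be the space of valuation rings $L^+\subseteq L^\circ$ of $L=\mathscr{H}(x)$ containing the image of $(H^0A)^\circ$. We call $x$ \emph{inner} if the local homeomorphism
\[
\rho_x:\cl{x}\to\Val_Y(x),\qquad\xi\mapsto L^+_\xi,
\]
is bijective.
\end{defn}

\egapar\label{par:inner} Thus $f$ is without boundary if and only if all maximal points are inner. By Huber's valuative criteria \cite[\S1.3]{Hub}, a morphism is partially proper if and only if it is quasi-separated and without boundary, and $\rho_x$ is injective if $f$ is separated. In particular, a local isomorphism $g:V\to X$ with $V$ taut is a chart if and only if $\cl{v}\to\cl{g(v)}$ is bijective for every maximal $v$.

All maximal points of $\Af^n_Y$ are inner. So for a presentation $\iota$ of an affinoid $U$,
\begin{equation}\label{eq:inner}
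x\in U\text{ is inner for }U\to Y\iff\cl{\iota(x)}\subseteq\DD^n_Y.
\end{equation}
The pair $(\cl{x},\rho_x)$ is Temkin's reduction of the germ at $x$. Temkin proves that a germ has an affinoid neighbourhood if and only if its reduction is affine. We need the following case.

\begin{thm}[{Temkin \cite[\S2 and Theorem 3.1]{Tem}}]\label{thm:temkin}
Let $X$ be quasi-separated and $Y$ affinoid. If $x\in X$ is inner for $X\to Y$, then $\cl{x}$ is contained in an affinoid open of $X$.
\end{thm}

\begin{lem}\label{lem:nbhd}
Let $X$ be taut and let $x\in X$ be maximal.
\begin{enumerate}[(i)]
\item Every open $W\supseteq\cl{x}$ contains a partially proper open neighbourhood of $x$.
\item Let $g:X'\to X$ be injective with $X'$ qcqs, let $g(x')=x$, and let $W'\supseteq\cl{x'}$ be open in $X'$. Then $g^{-1}(V)\subseteq W'$ for some partially proper open $V\ni x$.
\end{enumerate}
\end{lem}
\begin{proof}
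For a quasi-compact subset $T\subseteq X$, let $T^{\mathrm{sat}}$ be the set of points sharing their maximal generalization with a point of $T$. The generalizations of points of $T$ form an intersection of quasi-compact opens, hence a pro-constructible set. Its closure is its set of specializations, which is $T^{\mathrm{sat}}$. So $X\setminus T^{\mathrm{sat}}$ is a partially proper open.

(i): As $\cl{x}$ is quasi-compact, we may assume that $W$ is. Choose a quasi-compact open $W_1\supseteq\overline{W}$. The open set $W\setminus(W_1\setminus W)^{\mathrm{sat}}$ contains $x$ and is stable under specialization. (ii): Take $V=X\setminus g(X'\setminus W')^{\mathrm{sat}}$. It contains $x$ because $x'$ is the only preimage of $x$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $g:X'\to X$ be a local isomorphism of quasi-separated spaces. Suppose that $g$ is injective on a quasi-compact subset $C$ which is stable under generalization. Then $g$ is an open immersion on a quasi-compact open neighbourhood of $C$.
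\end{lem}
\begin{proof}
We may assume that $X'$ is quasi-compact. The complement of the diagonal in the spectral space $X'\times_XX'$ is closed. It misses $\bigcap_WW\times_XW$, where $W$ runs over the quasi-compact open neighbourhoods of $C$, since $\bigcap_WW=C$. By compactness of the constructible topology it misses some $W\times_XW$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $x\in X$ be maximal, and suppose that the topological space $C=\cl{x}$ is qcqs. Then there is a local isomorphism $g:X'\to X$, with $X'$ qcqs, such that $g^{-1}(C)\to C$ is a homeomorphism.
\end{lem}
\begin{proof}
Cover $C$ by affinoid opens $U_1,\dots,U_r$, and put $C_k=C\cap(U_1\cup\dots\cup U_k)$. Suppose that $g_k:X_k\to X$ is a local isomorphism from a qcqs space with $g_k^{-1}(C)\cong C_k$; for $k=1$ take $U_1$. The set $g_k^{-1}(C\cap U_{k+1})$ is quasi-compact and stable under generalization. By Lemma \ref{lem:spread} it has a quasi-compact open neighbourhood $W$ which $g_k$ embeds in $U_{k+1}$. Glue $X_k$ and $U_{k+1}$ along $W$ to obtain $X_{k+1}$, and put $X'=X_r$.
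\end{proof}

\section{Suave objects on taut spaces}\label{sec:taut}
\egapar In this section $f:X\to Y$ is a morphism with $Y=\Spec A$ affinoid and $X$ taut. We say that $M\in\QCoh(X)$ is \emph{suave at} a maximal point $x$ if its restriction to some partially proper open neighbourhood of $x$ is suave over $Y$. Such objects form a thick subcategory. By Lemma \ref{lem:reflect}(i), $M$ is suave if and only if it is suave at every maximal point.

\begin{lem}\label{lem:germ}
Let $g:U\to X$ be as in Lemma \ref{lem:reflect}(ii) with $U$ affinoid, and let $x\in U$ be maximal. Then $N\in\QCoh(U)$ is suave at $x$ if and only if $g_*N$ is suave at $g(x)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:reflect}(ii) to $g^{-1}(V)\to V$, for partially proper opens $V\ni g(x)$. By Lemma \ref{lem:nbhd}(ii), the $g^{-1}(V)$ are cofinal among partially proper neighbourhoods of $x$.
\end{proof}

\begin{prop}\label{prop:local}
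Let $x\in X$ be maximal and $M\in\QCoh(X)$.
\begin{enumerate}[(i)]
\item If $x$ is inner and $M$ is $f$-perfect, then $M$ is suave at $x$.
\item Suppose that $\cl{x}$ lies in an affinoid open and that $M$ is suave at $x$. Then $M$ belongs to $\Coh^-$ on a neighbourhood of $\cl{x}$. If moreover $x\in\Supp M$, then $x$ is inner.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $\cl{x}$ lies in an affinoid open $U$; in (i) this is Theorem \ref{thm:temkin}. By Lemma \ref{lem:nbhd}(i) we may replace $X$ by $U$. Choose a presentation $\iota$. By Lemma \ref{lem:germ}, Corollary \ref{cor:affinespace} and Lemma \ref{lem:nbhd}(i), $M$ is suave at $x$ if and only if $\iota_*M$ is perfect on some open $O\supseteq\cl{\iota(x)}$ of $\Af^n_Y$.

(i): By \eqref{eq:inner} and Paragraph \ref{par:presentation} we can take $O=\DD^n_Y$.

(ii): Over $O\cap\DD^n_Y$ the morphism $\iota$ is a Zariski-closed immersion, so $M$ belongs to $\Coh^-$ on $\iota^{-1}(O)$. Let $Z\subseteq O$ be the support of $\iota_*M$, a Zariski-closed subspace. A classical point outside $\DD^n_Y$ has a neighbourhood disjoint from $\DD^n_Y$, on which $\iota_*M$ vanishes. So the coordinates $T_i$ have absolute value at most $1$ at all classical points of $Z$. They are therefore power-bounded on each affinoid open of $Z$, and $Z\subseteq\DD^n_Y$. If $x\in\Supp M$ then $\cl{\iota(x)}\subseteq Z$, and $x$ is inner by \eqref{eq:inner}.
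\end{proof}

\begin{prop}\label{prop:perfect}
Let $M$ be $f$-suave. Assume that $f$ is separated or that $M=1_X$. Then $M$ is $f$-perfect.
\end{prop}
\begin{proof}
Let $u:U\to X$ be an affinoid open. We first show that $u^*M\in\Coh^-(U)$, for which we may assume that $f$ is separated. The object $p_2^*M$ on $U\times_YX$ is suave over $U$. The graph $s:U\to U\times_YX$ is a closed immersion with image in the affinoid open $U\times_YU$. Proposition \ref{prop:local}(ii) therefore applies at every maximal point of $s(U)$. It shows that $p_2^*M$ belongs to $\Coh^-$ near $s(U)$, so $u^*M=s^*p_2^*M$ belongs to $\Coh^-(U)$.

Next, $u_*1$ is compact in $\QCoh(X)$. Indeed it vanishes on $X\setminus\overline{U}$. By descent, morphisms out of it can be computed on a quasi-compact open $W\supseteq\overline{U}$. On the qcqs space $W$ it suffices to check compactness on affinoid opens $\Spec C$. There $u_*1$ is a finite limit of rational localizations of $C$. These are Koszul complexes on the compact modules $C\langle T_1,\dots,T_r\rangle$, hence compact.

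By \eqref{eq:adjoint}, $f_!(M\otimes-)$ has a colimit-preserving right adjoint, so it preserves compact objects. Hence $M(U)=f_!(M\otimes u_*1)$ is a compact $A$-module, and Lemma \ref{lem:tor}(i) applies.
\end{proof}

\egapar The following is the central step. It removes the affinoid neighbourhood from Proposition \ref{prop:local}(ii), and it also shows that a suave taut morphism is separated.

\begin{prop}\label{prop:inner}
Let $M$ be $f$-suave. Assume that $f$ is separated or that $M=1_X$. Then every maximal point $x\in\Supp M$ is inner.
\end{prop}
\begin{proof}
The hypotheses are stable under base change to another affinoid.

\emph{Step 1: we may assume that $\mathscr{H}(f(x))=\mathscr{H}(x)$.} Choose an affinoid open $u:U\to X$ containing $x$, and a presentation $\iota$ of $U$. Let $Y'\subseteq\Af^n_Y$ be the polydisc $\{|\varpi T_i|\leqslant1\}$, and let $x'$ be the image of $x$ under $(u,\iota):U\to X\times_YY'$. The points $x$, $x'$ and $\iota(x)$ have the same completed residue field $L$. The functions $\varpi T_i$ are topologically nilpotent in $L$, so they lie in every $L^+$. By Paragraph \ref{par:valuations}, $\Val_{Y'}(x')=\Val_Y(x)$, and $\cl{x'}\cap(W\times_YY')\to\cl{x}\cap W$ is bijective for every affinoid open $W\ni x$. Thus $\rho_{x'}$ is identified with $\rho_x$, and we replace $(X,Y,x)$ by $(X\times_YY',Y',x')$.

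Put $y=f(x)$ and $C=\cl{x}$. Now $\rho_x$ is identified with $f:C\to\cl{y}$. This map is an open embedding on $C\cap W$ for each affinoid open $W$.

\emph{Step 2: isolating one valuation.} Suppose that $x$ is not inner. Chains in $\cl{y}$ are finite, and $x$ is the only point of $C$ over $y$. So there is $\eta\in\cl{y}$, $\eta\neq y$, whose number $m$ of preimages in $C$ is not $1$, while each proper generalization of $\eta$ has exactly one. As $C$ is quasi-compact, $m$ is finite. Let $\xi_1,\dots,\xi_m$ be the preimages of $\eta$, and $\xi_0$ that of $\eta^-$. Each $\xi_i$ is a specialization of $\xi_0$. Choose affinoid opens $U_i\ni\xi_i$ for $0\leqslant i\leqslant m$, with $U_0\subseteq U_i$ for all $i$. For distinct $i,j\geqslant1$ we have $\xi_i\notin U_j$. In particular $U_0\cap C$ contains no preimage of $\eta$.

The constructible subset
\[
Q=\Big(C\setminus\bigcup_{i\geqslant0}U_i\Big)\cup\bigcup_{1\leqslant i<j}\big((C\cap U_i\cap U_j)\setminus U_0\big)
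\]
of the spectral space $C$ is disjoint from $C\cap f^{-1}(G(\eta))=G(\xi_0)\cup\{\xi_1,\dots,\xi_m\}$. Now $G(\eta)$ is the intersection of the affinoid neighbourhoods of $\eta$. By compactness of the constructible topology, $Q$ misses the preimage of one of them. Also $f(C\cap U_i)$ is an open neighbourhood of $\eta$ in $\cl{y}$ for $i\geqslant1$. So after base change to a small affinoid neighbourhood of $\eta$ we have
\[
Q=\emptyset,\qquad\text{and $x$ is inner for $U_i\to Y$ when $i\geqslant1$.}
\]
On the other hand $x$ is inner neither for $X\to Y$ nor for $U_0\to Y$.

\emph{Step 3: the case $m=0$.} Here $C\subseteq U_0$, which contradicts Proposition \ref{prop:local}(ii).

\emph{Step 4: the case $m\geqslant2$.} Here $f$ is not separated, so $M=1_X$. Let $u_i:U_i\to X$ be the inclusions. By Lemma \ref{lem:nbhd} there is a partially proper open $V\ni x$ with $V\subseteq\bigcup_{i\geqslant1}U_i$ and $V\cap U_i\cap U_j=V\cap U_0$ for $1\leqslant i<j$. On $V$, descent gives a fibre sequence
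\[
1\to\bigoplus_{i=1}^mu_{i,*}1\to(u_{0,*}1)^{\oplus(m-1)}.
\]
The first term is suave at $x$ by assumption. By Proposition \ref{prop:perfect}, $f$ has finite Tor-dimension. So the middle term is suave at $x$, by Proposition \ref{prop:local}(i) for the $U_i$ and Lemma \ref{lem:germ}. Hence $u_{0,*}1$ is suave at $x$, and by Lemma \ref{lem:germ} so is $1_{U_0}$. Proposition \ref{prop:local}(ii) now says that $x$ is inner for $U_0\to Y$, a contradiction.
\end{proof}

\begin{cor}\label{cor:taut}
A taut morphism is suave if and only if it is without boundary and of finite Tor-dimension.
\end{cor}
\begin{proof}
All conditions are local on the target. Combine Propositions \ref{prop:local}(i), \ref{prop:perfect} and \ref{prop:inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v)]
We may assume that $Y$ is affinoid. If $M$ is $f$-perfect, then $Z=\Supp M$ is Zariski-closed. It is partially proper over $Y$ if and only if all its maximal points are inner for $f$. Necessity thus follows from Propositions \ref{prop:perfect} and \ref{prop:inner}. Conversely, $M$ is suave at the maximal points of $Z$ by Proposition \ref{prop:local}(i), and it vanishes on the partially proper open $X\setminus Z$.
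\end{proof}

\section{The class of \texorpdfstring{$!$}{!}-able morphisms}\label{sec:shriek}
\egapar For $M\in\QCoh(X)$ and $\xi\in X$, define the stalk $M_\xi=\colim_{U\ni\xi}M(U)\in\mathscr{V}$, over affinoid open neighbourhoods. It is a module over $\OO_\xi$, and it commutes with colimits in $M$. Given a morphism $M\to1_X$, we say that \emph{$1$ lifts at $\xi$} if $1$ is in the image of $H^0(M_\xi^\delta)\to H^0(\OO_\xi^\delta)$. This is an open condition on $\xi$.

\begin{lem}\label{lem:stalk}
Let $h:T\to X$ be taut, $N\in\QCoh(T)$ and $\xi\in X$.
\begin{enumerate}[(i)]
\item If $h(T)$ misses $G(\xi)$ then $(h_!N)_\xi\simeq0$.
\item If $\xi$ is not maximal and $\xi\notin h(T)$, then $(h_!N)_\xi\to(h_!N)_{\xi^-}$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
By base change we may assume that $X$ is affinoid. Writing $N=\colim_Ww_*w^!N$, we may assume that $T$ is qcqs, so that $h_!\simeq h_*$. By compactness of the constructible topology, the $h^{-1}(U)$ with $U\ni\xi$ are cofinal among the quasi-compact opens containing $h^{-1}(G(\xi))$. Hence $(h_*N)_\xi$ is the colimit of the sections of $N$ over all such opens. In (i) the set $h^{-1}(G(\xi))$ is empty, and in (ii) it equals $h^{-1}(G(\xi^-))$.
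\end{proof}

\begin{lem}\label{lem:nolift}
Let $M\to1_X$ be a morphism and $\xi$ a non-maximal point. If $M_\xi\to M_{\xi^-}$ is an equivalence, then $1$ does not lift at $\xi^-$.
\end{lem}
\begin{proof}
A lift of $1$ gives an $\OO_\xi$-linear section
\[
\sigma:\OO_{\xi^-}\to M_{\xi^-}\simeq M_\xi\to\OO_\xi
\]
of the restriction $r:\OO_\xi\to\OO_{\xi^-}$. The element $e=\sigma(1)$ of the local ring $H^0(\OO^\delta_\xi)$ satisfies $r(e)=1$ and $e^2=\sigma(r(e))=e$. Hence $e=1$.

Choose a germ $t$ at $\xi$ with $|t(\xi)|>1$ and $|t(\xi^-)|\leqslant1$. Near $\xi^-$ it is power-bounded, so the sequence $(t^n)$ defines a morphism $c_0(\mathbf{N})\to H^0\OO_{\xi^-}$. Compose with $\sigma$ and use the compactness of $c_0(\mathbf{N})$. We get an affinoid $U\ni\xi$, on which we may assume $t$ defined, and a bounded sequence $b_n\in H^0\OO(U)$ whose germs at $\xi$ are $\sigma(t^n)=t^n$. The ideal of functions on $U$ with zero germ at $\xi$ is finitely generated. After shrinking $U$ we therefore have $b_n=t^n$ for all $n$. Then $t$ is power-bounded on $U$, which contradicts $|t(\xi)|>1$.
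\end{proof}

\begin{prop}\label{prop:Etaut}
\begin{enumerate}[(i)]
\item Every quasi-separated morphism of derived rigid spaces which lies in $E$ is taut.
\item If $X\to Y$ lies in $E$ and $Y$ is affinoid, then $\cl{x}$ is qcqs for every maximal $x\in X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X\to Y$ lie in $E$, with $Y$ affinoid. By tameness there is a universal $!$-cover $\{X_i\to X\}_{i\in I}$ by affinoids. Suppose for the moment that the morphisms $X_i\to X$ are taut. We claim that for each quasi-compact open $U\subseteq X$, the specializations of points of $U$ all lie in one quasi-compact open.

For finite $J\subseteq I$, let $M_J$ be the colimit \eqref{eq:cech} with indices restricted to $J$. Then $1_X$ is the filtered colimit of the $M_J$. As $U$ is quasi-compact, there is $J$ such that $1$ lifts along $M_J\to1_X$ at every point of $U$. Let $W$ be a quasi-compact open containing $U$ and the images of the $X_j$ for $j\in J$. If $\xi\notin W$ is not maximal, then $(M_J)_\xi\simeq(M_J)_{\xi^-}$ by Lemma \ref{lem:stalk}(ii), so $\xi^-\notin U$ by Lemma \ref{lem:nolift}. Thus $W$ contains all immediate specializations of points of $U$. Repeating this construction $\dim U$ times proves the claim, by Paragraph \ref{par:valuations}.

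(i): We may assume that $Y$ is affinoid. As $X$ is quasi-separated, the $X_i\to X$ are qcqs and hence taut. Moreover $\overline{U}$ is the set of specializations of points of $U$. So $\overline{U}$ is quasi-compact by the claim.

(ii): Any morphism from an affinoid to $X$ lies in $E$ and is quasi-separated, hence is taut by (i). So the claim applies, and $\cl{x}$ is quasi-compact. For affinoid opens $U,U'\ni x$ the space $U\cap U'$ is taut, so $\cl{x}\cap U\cap U'$ is quasi-compact. Hence $\cl{x}$ is quasi-separated.
\end{proof}

\begin{prop}\label{prop:charts}
If $X\to Y$ lies in $E$ and $Y$ is affinoid, then $X$ is covered by charts.
\end{prop}
\begin{proof}
Let $x\in X$ be maximal and $C=\cl{x}$. We construct a chart whose image contains $C$.

\emph{Step 1.} By Proposition \ref{prop:Etaut}(ii) we can choose $g:X'\to X$ as in Lemma \ref{lem:glue}. Then $g^{-1}(C)=\cl{x'}$, where $x'$ is the preimage of $x$. The morphism $g$ is quasi-separated and lies in $E$, so it is taut, and $X'\times_XX'$ is a taut space. The diagonal is open in it and contains the closure of $(x',x')$. By Lemma \ref{lem:nbhd}(i), the diagonal contains a neighbourhood of $(x',x')$ which is partially proper in $X'\times_XX'$. Replace $X'$ by this neighbourhood. Then $X'$ is taut, and the diagonal of $g$ is a quasi-compact open immersion whose image is stable under specialization. The diagonal is therefore open and closed:
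\[
X'\times_XX'=X'\amalg R,\qquad\text{where $R$ has no point over $C$.}
\]
In particular $g$ is injective on the closure of each point.

\emph{Step 2: $\{X'\to X,\ X\setminus C\to X\}$ is a universal $!$-cover.} Note that $X\setminus C$ is a partially proper open. Let $S\to X$ be a morphism from an affinoid, and $s\in S$ a maximal point over $x$. The base change $X'\times_XS\to S$ is a homeomorphism over $\cl{s}$. By Lemmas \ref{lem:spread} and \ref{lem:nbhd}(i) it has a section over a partially proper open neighbourhood of $s$. These neighbourhoods, together with the preimage of $X\setminus C$, cover $S$ by partially proper opens. By tameness, our family is thus refined by a universal $!$-cover.

\emph{Step 3.} The $n$-th term of the \v{C}ech nerve of this cover is the disjoint union of the diagonal copy of $X'$ and a space which is taut over $X$ and has no point over $C$. Put $N=g^!1$. By \eqref{eq:cech} and Lemma \ref{lem:stalk}(i), the counit $g_!N\to1$ is an equivalence on stalks at points of $C$. By base change, the decomposition in Step 1 exhibits the identity as a summand of the functor $g^*g_!$. By Lemma \ref{lem:stalk}(i), the other summand has zero stalks on $\cl{x'}$. Hence the composite
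\[
\tau:N\to g^*g_!N\to1_{X'}
\]
is an equivalence on stalks at points of $\cl{x'}$. By Lemma \ref{lem:nbhd}(i) there is a partially proper open $V\ni x'$ of $X'$ such that $1$ lifts along $\tau$ at every point of $V$.

\emph{Step 4: $V\to X$ is a chart.} Let $v\in V$ be maximal. It remains to show that $\cl{v}\to\cl{g(v)}$ is surjective. By induction along chains, it suffices to lift a point $\xi$ with $\xi^-=g(z)$ for some $z\in\cl{v}$.

The set $g^{-1}(\cl{g(v)})$ is the disjoint union of the closures of the preimages of $g(v)$. Each of these closures is open in it, because $g$ is locally injective. So $F=g^{-1}(\cl{g(v)})\setminus\cl{v}$ is closed and stable under generalization. Let $j:X'\setminus F\to X'$ be the complementary partially proper open, and consider
\[
M=g_!j_!j^*N\to g_!N\to1_X.
\]
By naturality, the composite $j_!j^*N\to g^*M\to1_{X'}$ equals $j_!j^*N\to N\xrightarrow{\tau}1_{X'}$. As $z\in V\setminus F$, it follows that $1$ lifts along $M\to1_X$ at $\xi^-$. By Lemmas \ref{lem:stalk}(ii) and \ref{lem:nolift}, $\xi$ lies in the image of $X'\setminus F$. Therefore $\xi\in g(\cl{v})$.
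\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Necessity is given by Propositions \ref{prop:charts} and \ref{prop:Etaut}(i). For sufficiency we may assume that $Y$ is affinoid. A cover by charts is a universal $!$-cover by taut spaces. So $f\in E$ by Theorem \ref{thm:soor}(i) and Paragraph \ref{par:covers}.
\end{proof}

\section{Duality}\label{sec:duality}
\egapar Let $Y$ be affinoid. A chart $V\to X$ is called \emph{standard} if it comes with a Zariski-closed immersion $i:V\to O$ over $Y$, where $O\subseteq\Af^n_Y$ is a partially proper open.

\begin{lem}\label{lem:standard}
If $f:X\to Y$ is without boundary and $Y$ is affinoid, then $X$ is covered by standard charts.
\end{lem}
\begin{proof}
Let $x\in X$ be maximal. The space $\cl{x}\cong\Val_Y(x)$ is qcqs, so we can choose $g:X'\to X$ as in Lemma \ref{lem:glue}. The preimage $x'$ of $x$ is inner. By Theorem \ref{thm:temkin} there is an affinoid open $U\supseteq\cl{x'}$ of $X'$; let $\iota$ be a presentation of it. By \eqref{eq:inner} and Lemma \ref{lem:nbhd}(i), there is a partially proper open $O$ of $\Af^n_Y$ with $\iota(x')\in O\subseteq\DD^n_Y$. Then $V=\iota^{-1}(O)$ is taut and Zariski-closed in $O$, and each maximal $v\in V$ is inner. Since $\rho_v=\rho_{g(v)}\circ g$, the map $\cl{v}\to\cl{g(v)}$ is bijective. So $V\to X$ is a standard chart whose image contains $\cl{x}$.
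\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We may assume that $Y$ is affinoid. Under either condition $X$ is covered by charts $V\to X$, by Proposition \ref{prop:charts} or Lemma \ref{lem:standard}. In particular $f\in E$. By Lemma \ref{lem:reflect}(i), $f$ is suave if and only if every $V\to Y$ is. The same holds for having finite Tor-dimension, and by Paragraph \ref{par:inner} for being without boundary. We conclude by Corollary \ref{cor:taut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We may assume that $Y$ is affinoid. Put $\omega=f^!1$. On a standard chart, Theorem \ref{thm:soor} gives $\omega|_V\simeq i^!1_O[n]$, so that
\begin{equation}\label{eq:omega}
i_*(\omega|_V)\simeq\iHom_O(i_*1_V,1_O)[n].
\end{equation}
By Lemma \ref{lem:reflect}(ii) and Corollary \ref{cor:affinespace}, $i_*1_V$ is perfect. Hence so is \eqref{eq:omega}, and $\omega$ is $f$-perfect.

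An almost perfect module $P$ over a derived affinoid algebra $B$ is invertible if its fibres at all classical points are one-dimensional. Indeed, near a given classical point in the Zariski topology, Nakayama's lemma gives (after a shift) a morphism $B\to P$ with cofibre in degrees $\leqslant-2$. Counting dimensions, the fibres of the cofibre at all classical points of this neighbourhood vanish, so the cofibre is zero there.

As $\omega$ commutes with base change, we may now assume that $Y$ is the spectrum of a finite extension of $K$. Let $x$ be a classical point of a standard chart. Let $\Spec C\subseteq O$ be an affinoid neighbourhood of $i(x)$, with preimage $\Spec B$. Biduality for the perfect $C$-module $B$ and \eqref{eq:omega} give $B\simeq\RHom_C(\omega,C[n])$. Since $C$ is regular of dimension $n$, we have $\RHom_C(\kappa(x),C[n])\simeq\kappa(x)$. Therefore
\[
\RHom_B(\kappa(x),B)\simeq\RHom_C(\kappa(x)\otimes_B\omega,C[n])\simeq(\kappa(x)\otimes_B\omega)^\lor.
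\]
So the Gorenstein condition at $x$ says exactly that the fibre of $\omega$ at $x$ is one-dimensional.
\end{proof}

\egapar It remains to check that Theorem \ref{thm:main}(ii) describes the range of the formula \eqref{eq:duality} itself. This is a consequence of the categorical K\"unneth formula, c.f.\ \cite[\S2.3.3]{So25}.

\begin{prop}\label{prop:linear}
Let $f:X\to Y$ be a morphism of derived rigid spaces in $E$, with $Y$ affinoid. Then \eqref{eq:duality} is an equivalence if and only if $f$ is suave.
\end{prop}
\begin{proof}
We claim that $\QCoh(X)\otimes_{\QCoh(Y)}\QCoh(T)\to\QCoh(X\times_YT)$ is an equivalence for every derived rigid space $T$ over $Y$. If $X=\Spec B$, both sides are the category of $B$-modules in $\QCoh(T)$. Both sides turn universal $!$-covers of $X$ into colimits. Using the covers of Paragraph \ref{par:covers}, the claim passes in turn to quasi-compact separated spaces, to qcqs spaces and to taut spaces. It then passes to $X$, because the \v{C}ech nerve of a cover by charts has taut terms.

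Objects of a category of correspondences are self-dual. So the claim identifies kernels between derived rigid spaces in $E$ over $Y$ with $\QCoh(Y)$-linear colimit-preserving functors. Hence $f$ is suave if and only if the right adjoint of $f_!$ is linear and preserves colimits. This holds if and only if \eqref{eq:duality} is an equivalence.
\end{proof}

\section{The dualizing object of a quasi-smooth morphism}\label{sec:det}
\egapar For smooth $f$ the diagonal is quasi-smooth, hence suave, and this is what makes its deformation work in \cite[\S10]{So26}. For quasi-smooth $f$ the diagonal usually has infinite Tor-dimension. Locally, however, it is the first factor of a composite $ba$ in which $b$ and $ba$ are quasi-smooth closed immersions. The next lemma shows that this is enough.

\begin{lem}\label{lem:twothree}
Let $\mathscr{C}$ be a presentably symmetric monoidal stable $\infty$-category, and $R\to B$ a morphism of commutative algebras in $\mathscr{C}$. Suppose that $R$ and $B$ are dualizable in $\mathscr{C}$, and that $R^\lor$ is an invertible $R$-module. Then
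\[
\iHom_R(B,R)\simeq B^\lor\otimes_R(R^\lor)^{-1}.
\]
Moreover, for every colimit-preserving symmetric monoidal functor $F$ to another such category, the morphism $F\iHom_R(B,R)\to\iHom_{FR}(FB,FR)$ is an equivalence.
\end{lem}
\begin{proof}
By adjunction $\iHom_R(B,R^\lor)\simeq B^\lor$, and $F$ preserves duals of dualizable objects. So $F$ commutes with the formation of $\iHom_R(B,R^\lor)$. Now tensor with the inverse of $R^\lor$.
\end{proof}

\egapar We will apply this when $\mathscr{C}$ is a category of $S$-modules and, at least locally,
\begin{equation}\label{eq:koszul}
R\simeq S\dq(g_1,\dots,g_c),\qquad B\simeq S\dq(h_1,\dots,h_n).
\end{equation}
By the self-duality of Koszul complexes, $\iHom_R(B,R)$ is then locally $B[c-n]$.

The next two lemmas concern abstract animated $K$-algebras. We use the determinant of perfect complexes \cite[\S3]{STV}. It commutes with base change, extends the determinant of vector bundles, and takes direct sums to tensor products.

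\begin{lem}\label{lem:zerosection}
Let $L$ be a perfect $B$-module of Tor-amplitude $[-1,0]$ and rank $d$. Put $\alpha(L)=\RHom_{\LSym_BL}(B,\LSym_BL)$. There is an equivalence $\alpha(L)\simeq\det(L)^{-1}[-d]$, natural in $(B,L)$ with respect to base change.
\end{lem}
\begin{proof}
Write $L$ as the cofibre of a morphism $F_1\to F_0$ of finite projective modules, and take $S=\LSym_BF_0$ and $R=\LSym_BL$. Then \eqref{eq:koszul} holds Zariski-locally, with $n-c=d$. By Lemma \ref{lem:twothree}, $\alpha(L)[d]$ is a line bundle whose formation commutes with base change. Thus $\alpha(L)[d]\otimes\det L$ defines a line bundle $\mathscr{N}$ on the derived stack $\mathscr{P}_d$ of such complexes, and we must trivialize it. There are natural equivalences $\alpha(L\oplus B)\simeq\alpha(L)[-1]$ and $\det(L\oplus B)\simeq\det L$. If $d\leqslant0$ we add $B^{\oplus(1-d)}$ to $L$, so we may assume that $d\geqslant1$.

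By To\"en--Vaqui\'e \cite[\S3]{TV}, $\mathscr{P}_d$ is a geometric derived stack, locally of finite presentation over $K$, with tangent complex $\RHom(L,L)[1]$. This lies in degrees $\leqslant0$, so $\mathscr{P}_d$ is smooth. The morphisms from the affine spaces of $(d+c)\times c$ matrices to $\mathscr{P}_d$, given by taking cofibres, are surjective on $H^0$ of tangent complexes. As $c$ varies they form a smooth atlas.

The open substack $j:B\mathrm{GL}_d\to\mathscr{P}_d$ of vector bundles pulls back to the locus of injective matrices. Its complement is empty or has codimension $d+1\geqslant2$. Hence the fibre of $\mathscr{N}\to j_*j^*\mathscr{N}$ lies in degrees $\geqslant2$, as one checks on the atlas. So sections of $j^*\mathscr{N}$ extend uniquely to $\mathscr{P}_d$. The same holds for $\mathscr{N}^{-1}$ and for the trivial bundle, so trivializations extend uniquely. Finally, the $\mathrm{GL}_d$-equivariant Koszul resolution of $K$ over $\operatorname{Sym}(K^d)$ trivializes $j^*\mathscr{N}$.
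\end{proof}

\egapar Let $R\to B$ be surjective on $H^0$. We recall its extended Rees algebra $\mathscr{R}_{B/R}$ \cite{Hek,BH,HKR}. This is a graded animated $R[t]$-algebra, with $t$ of weight $-1$. Its spectrum is the Weil restriction of $\Spec B\to\Spec R$ along the zero section of $\Spec R[t]$. By this description it is functorial in the arrow $R\to B$, and it commutes with base change and with pushouts of arrows. There is a natural morphism $\mathscr{R}_{B/R}\to B[t]$. It specializes at $t=1$ to $R\to B$, and at $t=0$ to the augmentation $\LSym_B(\LL_{B/R}[-1])\to B$. If $B=R\dq(h_1,\dots,h_n)$ then
\[
\mathscr{R}_{B/R}=R[t,u_1,\dots,u_n]\dq(tu_1-h_1,\dots,tu_n-h_n),
\]
with the $u_i$ of weight $1$.

Let $\Omega$ be the graded $B[t]$-module $\iHom_{\mathscr{R}_{B/R}}(B[t],\mathscr{R}_{B/R})$. Specializing its part of weight $-d$ at $t=1$ and at $t=0$ gives morphisms
\begin{equation}\label{eq:zigzag}
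\RHom_R(B,R)\leftarrow\Omega_{-d}\to\alpha(\LL_{B/R}[-1]),
\end{equation}
which are natural with respect to base change in $R$.

\begin{lem}\label{lem:rees}
Suppose that there is a morphism $S\to R$ such that \eqref{eq:koszul} holds, with $n-c=d$. Then both morphisms in \eqref{eq:zigzag} are equivalences.
\end{lem}
\begin{proof}
Put $\mathscr{S}=\mathscr{R}_{B/S}$. Then $B[t]=\mathscr{S}\dq(u_1,\dots,u_n)$. The arrow $(R\to B)$ is the pushout of $(S\to B)$ and $(K\to K)$ over $(K[z_1,\dots,z_c]\to K)$, where $z_j\mapsto g_j$. The Rees algebra of the last arrow is $K[t,w_1,\dots,w_c]$ with the $w_j$ of weight $1$. Hence $\mathscr{R}_{B/R}=\mathscr{S}\dq(w_1,\dots,w_c)$.

Apply Lemma \ref{lem:twothree} to graded $\mathscr{S}$-modules. It shows that $\Omega$ is a free $B[t]$-module on one generator, of weight $-d$ and cohomological degree $d$. It also shows that the specializations of $\Omega$ at $t=1$ and $t=0$ are the outer terms of \eqref{eq:zigzag}. The weight $-d$ part of such a free module maps isomorphically to both specializations.
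\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Consider a Zariski-closed immersion $i$, over an affinoid open $Y_0\subseteq Y$, from a space which is quasi-smooth over $Y_0$ into an open of $\Af^n_{Y_0}$. Then $\LL_i[-1]$ is the fibre of a morphism from a free module of rank $n$ to a perfect module of Tor-amplitude $[-1,0]$, surjective on $H^0$. It is therefore locally free. By \cite[\S7]{So26}, $i$ is locally a derived quotient by finitely many functions. Applied to presentations, this shows that $f$ has finite Tor-dimension, so $f$ is suave by part (ii). Applied to standard charts, it shows with \eqref{eq:omega} that $\omega=f^!1$ is invertible.

Let $\Delta$ be the diagonal of $f$. Since $\omega$ commutes with base change and is invertible,
\[
1_X\simeq\Delta^!p_2^!1\simeq\Delta^!p_1^*\omega\simeq\Delta^!1\otimes\omega.
\]
Thus $\Delta^!1\simeq\omega^{-1}$, and we have a counit $\Delta_!\omega^{-1}\to1$.

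Let $U$ run over the affinoid opens of $X$ which map into an affinoid open of $Y$. Put $B=\OO(U)^\delta$ and $R=\OO(U\times_YU)^\delta$. As $\OO(U)$ is almost perfect over $\OO(U\times_YU)$, it is obtained from $B$ by extension of scalars along $R\to\OO(U\times_YU)$. This has two consequences. First, shrinking $U$ changes $R\to B$ by a base change. Second, $\LL_{B/R}[-1]\simeq\LL_{X/Y}(U)^\delta$, naturally in $U$.

Over the union of the opens $U\times_YU$ the diagonal is qcqs, so $\Delta_!\simeq\Delta_*$ there. Evaluating the counit, and using \eqref{eq:zigzag} and Lemma \ref{lem:zerosection}, we obtain morphisms
\begin{equation}\label{eq:final}
\omega^{-1}(U)^\delta\to\RHom_R(B,R)\leftarrow\Omega_{-d}\to\det\big(\LL_{X/Y}(U)^\delta\big)^{-1}[-d].
\end{equation}
They are natural in $U$ and do not depend on any embedding.

Call $U$ \emph{small} if there are a standard chart $g:V\to f^{-1}(Y_0)$, $i:V\to O$, and an affinoid open $\tilde U\subseteq O$, such that $g$ identifies $i^{-1}(\tilde U)$ with $U$ and $\OO(U)=\OO(\tilde U)\dq(g_1,\dots,g_c)$. We claim that \eqref{eq:final} consists of equivalences for small $U$.

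Put $S=\OO(U\times_Y\tilde U)^\delta$. Then $R=S\dq(g_1,\dots,g_c)$. Also $B$ is the derived quotient of $S$ by the $n$ functions $T_k-i^*T_k$, which cut out the graph of $i$. As $n-c=d$, Lemma \ref{lem:rees} treats the last two morphisms.

For the first, note that $g\times g$ is a partially proper local isomorphism, and that $V$ is open and closed in $V\times_XV$. So Theorem \ref{thm:soor}(iv) identifies $g^*\Delta^!1$ with $\Delta_V^!1$, compatibly with counits. Now apply Lemma \ref{lem:twothree} twice. The first time, take $\mathscr{C}=\QCoh(V\times_YO)$, the algebras of the quasi-smooth closed subspaces $V\times_YV$ and $V$, and the functor of restriction to $U\times_Y\tilde U$. This gives $(\Delta_V^!1)|_U\simeq\Delta_U^!1$. The second time, take the fully faithful extension of scalars from abstract $S$-modules to $\QCoh(U\times_Y\tilde U)$. This gives $(\Delta_U^!1)^\delta\simeq\RHom_R(B,R)$, and proves the claim.

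Small opens cover $X$, and rational subdomains of small opens are small. Hence \eqref{eq:final} sheafifies to an equivalence between the underlying sheaves of modules of $\omega^{-1}$ and $\det(\LL_{X/Y})^{-1}[-d]$. Both objects are perfect, so this is an equivalence in $\QCoh(X)$. Inverting it gives $f^!1\simeq\det(\LL_{X/Y})[d]$, and \eqref{eq:adjoint} with $M=1_X$ gives the formula for $f^!$.
\end{proof}

\end{document}
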